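\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\bh}{\mathcal{B}(\mathcal{H})}
\newcommand{\IF}{\mathcal{I}_{\phi}}
\newcommand{\ufi}{\mathcal{U}_{\phi}}
\newcommand{\nf}[1]{\|#1\|_{\phi}}

\begin{document}

\title{Short paths in the unitary group and the arcsine series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\IF$ be a symmetrically normed ideal of Hilbert space operators, and let $\ufi$ be the group of unitaries $u$ with $u-1\in\IF$. Antezana, Larotonda and Varela proved that the path $ue^{itz}$, $0\le t\le 1$, has minimal length in $\ufi$ whenever $\|z\|\le\pi$, and that no other path with the same endpoints does, up to reparametrization, if $\|z\|<\pi$ and the norm is strictly convex. We give a short, self-contained proof. Minimality follows from a telescoping sum, the product rule, and the positivity of the Taylor coefficients of the arcsine. The argument works directly in any dimension, for every symmetric norm, and on the whole range $\|z\|\le\pi$.
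\end{abstract}

\section{Introduction}

A symmetric norm $\nf{\cdot}$ assigns to each curve of unitary operators a length $\int\nf{\dot\gamma}$, which is invariant under left and right translations. For the Hilbert--Schmidt norm on matrices this is a Riemannian length, and it is classical that the curves $ue^{itz}$, $0\le t\le1$, with $z$ Hermitian and $\|z\|\le\pi$, minimize it. The same curves are minimal for the uniform norm, by a comparison with great circles that goes back to Porta and Recht \cite{pr}, and for the Schatten norms with $p\ge2$, by variational methods \cite{upe}.

Antezana, Larotonda and Varela \cite[Theorem 4.7 and Corollary 5.8]{alv10} showed that these curves are minimal for \emph{every} symmetric norm, and that they are the only minimal curves if the norm is strictly convex and $\|z\|<\pi$. They start from Thompson's formula for the product of two matrix exponentials \cite{thompson}, whose proof there rests on the solution of Horn's problem. They pass to operators by finite rank approximation and a noncommutative Fatou lemma, to smooth curves by polygonal approximation, and to $\|z\|=\pi$ by a further limit. Thompson's formula is also the basis of their later paper \cite{alv14} on matrices, and of \cite{clps}.

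\medskip

Two other methods are known. For matrices one can differentiate the eigenvalues. Neretin \cite{neretin} does this for the classical symmetric spaces, along curves in general position, and attributes the resulting inequality for the unitary group to Nudel'man and Shvartsman; see also Chau \cite{chau}. The second method is Larotonda's Gauss lemma for bi-invariant metrics \cite[Lemma 4.5 and Theorem 4.11]{lar19}. It is the closest to ours, so we outline it. Suppose that $\gamma=e^{i\zeta}$ for a smooth curve $\zeta$ of Hermitian operators. Then $-i\gamma^*\dot\gamma$ and $\dot\zeta$ differ by a commutator with $\zeta$. A functional that norms $\zeta$ vanishes on such commutators, and consequently
$$
\frac{d}{dt}\nf{\zeta}\le\nf{\dot\gamma}
$$
almost everywhere. This proves minimality near the identity. Farther away a difficulty remains: the spectrum of a competing curve can pass through $-1$, and there the logarithm is no longer a chart. For compact semisimple groups, global results were obtained by Larotonda and Miglioli \cite{lm23}; see \cite{lar26} for a recent account of the scope of these theorems.

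\medskip

In this paper we remove that difficulty by never taking the logarithm of the competing curve. We estimate instead the growth of $\nf{p(\gamma)}$, where $p$ is a Laurent polynomial. This quantity is defined on the whole group, and $p(\gamma)$ is differentiated with the product rule. The partial sums of the arcsine series supply polynomials for which $\nf{p(\gamma)}$ grows no faster than length, while $\nf{p(e^{iz})}$ tends to $\nf{z}$ for all $\|z\|\le\pi$. That is the entire proof of minimality. It needs no eigenvalues, majorization or duality, no reduction to matrices or to polygonal paths, and no formula for the differential of the exponential map.

Two ideas are borrowed. The first is that commutators may be discarded. It underlies the Gauss lemma of \cite{lar19}, and we use it in the form of an inequality of Anderson \cite{anderson} and Kittaneh \cite{kittaneh}, whose two-line proof we include. The second is the use of the curve $e^{itx}e^{ity}$ to deduce uniqueness from minimality, which appears for matrices in \cite[Section 4]{alv14}. What is new, to our knowledge, is the estimate in Proposition \ref{clave}, together with the choice of polynomials that turns it into the global theorem.

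\medskip

Sections \ref{sn} and \ref{dist} set up the notation for symmetric norms and for lengths of curves. Section \ref{min} contains the polynomial estimate and the minimality theorem (Theorem \ref{corta}). Section \ref{uni} treats strictly convex norms and ends with the uniqueness statement (Corollary \ref{unica}).

\section{Symmetrically normed ideals}\label{sn}

Let $\mathcal H$ be a complex Hilbert space of any dimension. We write $\bh$ for the algebra of bounded operators and $\|\cdot\|$ for the uniform norm. A \emph{symmetric norm} is a norm $\nf{\cdot}$ on a nonzero two-sided ideal $\IF\subset\bh$ such that
$$
\nf{xay}\le\|x\|\,\nf{a}\,\|y\|,\qquad a\in\IF,\quad x,y\in\bh .
$$
Nothing else is assumed, not even completeness. In particular both the maximal and the minimal ideals of \cite{alv10} are covered, and so is $\bh$ with the uniform norm.

Multiplication by a unitary, on either side, preserves $\nf{\cdot}$. Taking $x,y$ of rank one shows that $\|a\|\,\nf{e}\le\nf{a}$, where $e$ is a rank one projection. Thus convergence in $\IF$ implies uniform convergence.

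\begin{rem}\label{calculo}
Let $a$ be Hermitian, and let $f,g$ be bounded Borel functions with $|f|\le C|g|$ on the spectrum of $a$. If $g(a)\in\IF$, then
$$
f(a)\in\IF\quad\mbox{and}\quad\nf{f(a)}\le C\nf{g(a)},
$$
because $f=mg$ on the spectrum for a Borel function $m$ bounded by $C$. For instance, $\nf{\,|a|\,}=\nf{a}$ if $a\in\IF$.
\end{rem}

\section{Lengths and distances in the unitary group}\label{dist}

Let $\ufi$ be the group of unitaries $u$ such that $u-1\in\IF$. A curve $\gamma:[0,1]\to\ufi$ is \emph{piecewise smooth} if $\gamma-1$ is continuous and piecewise $C^1$ for the norm $\nf{\cdot}$. Its derivative is allowed to vanish. Products and inverses of such curves are piecewise smooth, and the usual rules of differentiation apply to them.

\begin{defi}
The length of a piecewise smooth curve $\gamma$ is
$$
L_\phi(\gamma)=\int_0^1\nf{\dot\gamma(t)}\,dt .
$$
The rectifiable distance $d_\phi(u,v)$ is the infimum of the lengths of the piecewise smooth curves from $u$ to $v$ in $\ufi$. A curve that attains the infimum is called short.
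\end{defi}

Lengths and distances are invariant under translations by elements of $\ufi$. For $u\in\ufi$ and Hermitian $z\in\IF$, the \emph{geodesic segment} $\delta(t)=ue^{itz}$, $t\in[0,1]$, is smooth, since $\nf{e^{ihz}-1-ihz}\le\frac12h^2\nf{z^2}$ by Remark \ref{calculo}. Its length is $\nf{z}$.

\begin{rem}\label{log}
Let $u,v\in\ufi$. By the spectral theorem there is a Hermitian $z$ with $\|z\|\le\pi$ and $v=ue^{iz}$. Every such $z$ lies in $\IF$, by Remark \ref{calculo} and the inequality $|\theta|\le\frac\pi2|e^{i\theta}-1|$ on $[-\pi,\pi]$. The conditions $\|z\|<\pi$ and $\|u-v\|<2$ both say that $-1$ is not in the spectrum of $u^*v$. When they hold, $iz$ is the principal logarithm of $u^*v$, so $z$ is unique.
\end{rem}

\section{Minimality of one-parameter groups}\label{min}

We start with the inequality of Anderson and Kittaneh \cite{anderson,kittaneh}, in the easy case of a unitary operator.

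\begin{lem}\label{promedio}
Let $u$ be unitary and let $a,b\in\IF$. If $a$ commutes with $u$, then
$$
\nf{a}\le\nf{a+ubu^*-b}.
$$
\end{lem}
\begin{proof}
Put $w=a+ubu^*-b$. Then $\sum_{j=0}^{N-1}u^jwu^{-j}=Na+u^Nbu^{-N}-b$, and therefore $N\nf{a}\le N\nf{w}+2\nf{b}$. Divide by $N$ and let $N\to\infty$.
\end{proof}

The next estimate places no restriction on the spectrum of the curve.

\begin{prop}\label{clave}
Let $p\in\mathbb C[\lambda,\lambda^{-1}]$ and put $q(\lambda)=\lambda p'(\lambda)-\frac12p(\lambda)$. Assume that $p(1)=0$ and that $|q|\le1$ on the unit circle. Then every piecewise smooth curve $\gamma:[0,1]\to\ufi$ with $\gamma(0)=1$ satisfies
$$
\nf{p(\gamma(1))}\le L_\phi(\gamma).
$$
\end{prop}
\begin{proof}
Since $p(1)=0$, the curve $p(\gamma)$ is a linear combination of the curves $\gamma^k-1$, so it is continuous and piecewise $C^1$ in $\IF$. Hence $F(t)=\nf{p(\gamma(t))}$ is Lipschitz, and $F(0)=0$. As $F$ is the integral of its derivative, it is enough to show that $F'(t)\le\nf{\dot\gamma(t)}$ at each $t\in(0,1)$ where both derivatives exist.

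Fix such a $t$, and write $\gamma(t)=u$ and $\dot\gamma(t)=ux$, where $x\in\IF$ is anti-Hermitian. By the product rule, the derivative of $\gamma^k$ at $t$ is
$$
\sum_{j=1}^{k}u^jxu^{k-j}\quad\mbox{if }k>0,\qquad\quad-\sum_{j=k+1}^{0}u^jxu^{k-j}\quad\mbox{if }k<0 .
$$
Consider the linear space $V=\{ubu^*-b:\,b\in\IF\}$. Conjugation by a power of $u$ does not change the class of an element of $\IF$ modulo $V$. So each term $u^jxu^{k-j}$ is congruent to $u^kx$, and the derivative of $\gamma^k$ is congruent to $ku^kx$. By linearity,
$$
\frac{d}{dt}\,p(\gamma(t))=u\,p'(u)\,x+c\qquad\mbox{for some }c\in V .
$$
It follows that, as $h\to0^+$,
$$
p(\gamma(t-h))\,e^{hx/2}=\bigl(p(u)-hc\bigr)-h\,q(u)\,x+o(h)
$$
in the norm of $\IF$. The left side has norm $F(t-h)$, because $e^{hx/2}$ is unitary. On the right side, $\nf{p(u)-hc}\ge\nf{p(u)}=F(t)$ by Lemma \ref{promedio}, and $\|q(u)\|\le1$. Thus
$$
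F(t-h)\ge F(t)-h\nf{x}-o(h),
$$
which gives $F'(t)\le\nf{x}=\nf{\dot\gamma(t)}$.
\end{proof}

\subsection{Segments have minimal length}

The choice of $p$ is suggested by the triangular wave $2\arcsin(\sin\frac\theta2)$, which has slopes $\pm1$ and equals $\theta$ on $[-\pi,\pi]$. It changes sign when $\theta$ increases by $2\pi$, so it becomes a function on the circle after multiplication by $e^{i\theta/2}$. The term $-\frac12p$ in the proposition compensates for this factor.

\begin{teo}\label{corta}
Let $u,v\in\ufi$, and write $v=ue^{iz}$ with $z\in\IF$ Hermitian and $\|z\|\le\pi$. Then $L_\phi(\gamma)\ge\nf{z}$ for every piecewise smooth curve $\gamma$ from $u$ to $v$ in $\ufi$. Thus $\delta(t)=ue^{itz}$ is short and $d_\phi(u,v)=\nf{z}$. In particular, any two points of $\ufi$ are joined by a short path.
\end{teo}
\begin{proof}
After a translation, $u=1$. Recall that
$$
\arcsin s=\sum_{k\ge0}c_ks^{2k+1}\quad(|s|\le1),\qquad c_k>0,\qquad\sum_{k\ge0}c_k=\frac\pi2 .
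$$
Let $A_n(s)=\sum_{k=0}^nc_ks^{2k+1}$, $g_n(\theta)=2A_n(\sin\frac\theta2)$ and $\varepsilon_n=\sum_{k>n}c_k$. Because the $c_k$ are positive, $0\le A_n'(s)\le(1-s^2)^{-1/2}$ for $|s|<1$. Hence
\begin{equation}\label{pendiente}
|g_n'(\theta)|=|\cos\tfrac\theta2|\,A_n'(\sin\tfrac\theta2)\le1\qquad(\theta\in\mathbb R).
\end{equation}
Estimating the tail of the series, we also get
\begin{equation}\label{cola}
|\theta-g_n(\theta)|\le2\varepsilon_n|\sin\tfrac\theta2|\le\varepsilon_n|\theta|\qquad(|\theta|\le\pi).
\end{equation}

Since $A_n$ is odd, $g_n$ is a linear combination of odd powers of $e^{i\theta/2}$. So there is a Laurent polynomial $p$ with
$$
g_n(\theta)=e^{-i\theta/2}p(e^{i\theta}).
$$
Here $p(1)=g_n(0)=0$, and differentiation gives $g_n'(\theta)=ie^{-i\theta/2}q(e^{i\theta})$, with $q$ as in Proposition \ref{clave}. By \eqref{pendiente} that proposition applies, and
$$
\nf{g_n(z)}=\nf{p(e^{iz})}\le L_\phi(\gamma).
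$$
By \eqref{cola} and Remark \ref{calculo}, $\nf{z-g_n(z)}\le\varepsilon_n\nf{z}$. Therefore $(1-\varepsilon_n)\nf{z}\le L_\phi(\gamma)$, and we let $n\to\infty$. The last assertion follows from Remark \ref{log}.
\end{proof}

\section{Uniqueness for strictly convex norms}\label{uni}

\begin{defi}
The norm $\nf{\cdot}$ is strictly convex if $\nf{a+b}=\nf{a}+\nf{b}$ holds only when one of $a,b$ is a nonnegative multiple of the other.
\end{defi}

The first half of the following proof is the argument given for matrices in \cite[Section 4]{alv14}. The second half bounds the exponent that this argument produces.

\begin{teo}\label{alineados}
Let $\nf{\cdot}$ be strictly convex, and suppose that $u,v,w\in\ufi$ satisfy
$$
d_\phi(u,v)=d_\phi(u,w)+d_\phi(w,v).
$$
Then $v=ue^{iz}$ and $w=ue^{i\tau z}$ for some $\tau\in[0,1]$ and some Hermitian $z\in\IF$ with $\|z\|\le\pi$.
\end{teo}
\begin{proof}
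Take $u=1$. By Remark \ref{log}, $w=e^{ix}$ and $v=e^{ix}e^{iy}$, with $x,y\in\IF$ Hermitian and of uniform norm at most $\pi$. Put $z=x+y$. The curve $e^{itx}e^{ity}$ goes from $1$ to $v$ with velocity $ie^{itx}ze^{ity}$, so its length is $\nf{z}$. By Theorem \ref{corta} and the hypothesis,
$$
d_\phi(1,v)\le\nf{x+y}\le\nf{x}+\nf{y}=d_\phi(1,v).
$$
Strict convexity gives $x=\tau z$ and $y=(1-\tau)z$ with $\tau\in[0,1]$. Hence $w=e^{i\tau z}$, $v=e^{iz}$ and $\nf{z}=d_\phi(1,v)$.

It remains to see that $\|z\|\le\pi$. Let $r(\theta)\in(-\pi,\pi]$ be the residue of $\theta$ modulo $2\pi$, and put $a=|r(z)|$, $b=|z|$. Since $e^{ir(z)}=v$, Theorem \ref{corta} gives $\nf{a}=d_\phi(1,v)=\nf{b}$. Since $|r(\theta)|\le|\theta|$, Remark \ref{calculo} gives
$$
\nf{a+b}\ge2\nf{a}=\nf{a}+\nf{b}.
$$
By strict convexity $a=b$, and so $\|z\|=\|r(z)\|\le\pi$.
\end{proof}

\begin{coro}\label{unica}
Let $\nf{\cdot}$ be strictly convex, let $u\in\ufi$, and let $z\in\IF$ be Hermitian with $\|z\|<\pi$. Then, up to reparametrization, $\delta(t)=ue^{itz}$ is the only short curve from $u$ to $v=ue^{iz}$. Precisely, a short curve $\gamma$ from $u$ to $v$ is constant if $z=0$, and otherwise
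$$
\gamma(t)=ue^{i\tau(t)z},\qquad\mbox{where}\quad\tau(t)=L_\phi(\gamma|_{[0,t]})/L_\phi(\gamma).
$$
\end{coro}
\begin{proof}
For each $t$ we have
$$
d_\phi(u,v)\le d_\phi(u,\gamma(t))+d_\phi(\gamma(t),v)\le L_\phi(\gamma|_{[0,t]})+L_\phi(\gamma|_{[t,1]})=d_\phi(u,v),
$$
so equality holds throughout, and Theorem \ref{alineados} applies to $w=\gamma(t)$. By the uniqueness in Remark \ref{log}, the exponent it provides is the given $z$. Thus $\gamma(t)=ue^{i\tau z}$ with $\tau\in[0,1]$, and by Theorem \ref{corta},
$$
\tau L_\phi(\gamma)=\tau\nf{z}=d_\phi(u,\gamma(t))=L_\phi(\gamma|_{[0,t]}).\qedhere
$$
\end{proof}

\begin{rem}
The condition $\|z\|<\pi$ cannot be dropped: if $e$ is a rank one projection, then $z=\pi e$ and $z=-\pi e$ give two different short segments from $1$ to $1-2e$.
\end{rem}

\end{document}
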